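\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Pw}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ex}{\mathrm{ex}}

\title{Sharp Junta Approximation and the Exact Tur\'an Numbers\\ of Expanded Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed hypergraph with $h$ edges and degrees at most $\Delta$, and let $H^+$ be its $k$-uniform expansion. Keller and Lifshitz showed that for $C<k<n/C$, every $H^+$-free family lies in an $H^+$-free junta up to a relative error of $\max(e^{-k/C},Ck/n)$. They conjectured that $k/n$ can be replaced by any fixed power of it.

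We prove this conjecture. The error we obtain is $\max((1-1/\Delta+\zeta)^k,(k/n)^r)$, for any $r$ and $\zeta>0$, throughout the range $C<k\le(1/h-\zeta)n$. Neither $1-1/\Delta$ nor $1/h$ can be improved.

We then show that for extremal families there is no error at all. For \emph{every} $H$ and all $C<k<n/C$, the largest $H^+$-free families are juntas. They are generated by the solutions of one finite optimization problem that does not involve $n$ or $k$, and this gives an exact formula for the Tur\'an number of $H^+$.
\end{abstract}

\tableofcontents

\section{Introduction and Review}

\subsection{Background}

The \emph{$k$-expansion} $H^+$ of a hypergraph $H$ is formed by padding every edge to size $k$ with vertices that lie in no other edge. We write $\ex_k(n,H^+)$ for the largest size of a family $\F\subseteq\binom{[n]}k$ with no copy of $H^+$, and call an $H^+$-free family of this size \emph{extremal}. Many classical questions ask for this number. Among them are the Erd\H os--Ko--Rado problem, the Erd\H os matching problem, the Erd\H os--S\'os forbidden intersection problem and the Duke--Erd\H os sunflower problem; see~\cite{MV}.

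A family is a \emph{$j$-junta} if membership of $A$ in it is decided by $A\cap J$, for some set $J$ of at most $j$ points. Frankl and F\"uredi~\cite{FF} showed that juntas are asymptotically extremal when $k$ is a large constant and $n\to\infty$. Dinur and Friedgut~\cite{DF} showed that intersecting families are nearly contained in intersecting juntas. The main structure theorem of Keller and Lifshitz~\cite[Theorem~1.2]{KL} applies to every $H$: if $C<k<n/C$ and $\F$ is $H^+$-free, then some $H^+$-free $j$-junta $\G$ satisfies
\begin{equation}\label{eq:KL}
|\F\setminus\G|\le\max\left(e^{-k/C},\,Ck/n\right)|\G|,
\end{equation}
where $C$ and $j$ depend only on $H$. They conjectured that the term $k/n$, which dominates once $k$ exceeds a multiple of $\log n$, can be replaced by $(k/n)^r$ for any fixed $r$. They proved such a bound when $H$ is a matching. Lifshitz~\cite{L} later obtained junta approximation for $k$ linear in $n$.

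Exact results have required special forbidden hypergraphs. In~\cite{KL} they are proved under conditions on $H$ that make the extremal family consist of all sets containing a fixed set, or of all sets meeting a fixed set. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} obtained exact results under a criticality condition, and allowed the number of edges of $H$ to grow. The other main subject of~\cite{KL}, the Erd\H os--Chv\'atal simplex conjecture, has now been proved in full by Huang~\cite{Hu}, following work of Currier~\cite{Cu}.

The work closest to our exact result is that of Kupavskii and Noskov~\cite{KN2}. When $H$ is a sunflower, $k$ is large and $n\ge n_0(H,k)$, they reduced the Tur\'an problem to a finite lexicographic maximization. They also announced a forthcoming extension to a large class of problems. For sunflowers with $k$ up to linear in $n$ they had earlier found the asymptotic answer~\cite{KN1}.

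\subsection{Our results}

Throughout, $H$ is a fixed hypergraph with edges $E_1,\dots,E_h$, where $h\ge2$, and $\Delta\ge2$ is an upper bound on its degrees.

\subsubsection{The structure of $H^+$-free families}

\begin{thm}\label{thm:approx}
For any $r\in\mathbb N$ and $\zeta>0$ there are constants $C,j$, depending only on $H,\Delta,r,\zeta$, with the following property. If $C<k\le(1/h-\zeta)n$ and $\F\subseteq\binom{[n]}k$ is $H^+$-free, then there is an $H^+$-free $j$-junta $\G$ with
\[
|\F\setminus\G|\le\max\left(\Big(1-\frac1\Delta+\zeta\Big)^k,\ \Big(\frac kn\Big)^r\right)|\G|.
\]
\end{thm}

This proves the conjecture of Keller and Lifshitz. The base $1-1/\Delta$ is best possible for the class of hypergraphs with degrees at most $\Delta$, and the bound $1/h$ is best possible for every $H$ (Section~\ref{sec:tight}). The part of the theorem where $k/n$ is bounded below is due to Lifshitz~\cite{L}.

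\subsubsection{The extremal families for an arbitrary expansion}

Let $\mathbf B=(B_1,\dots,B_h)$ be a tuple of sets. For $I\subseteq[h]$ with $|I|\ge2$, let $a_I(\mathbf B)$ count the points that lie in $B_u$ for all $u\in I$ and for no other $u$. Put $a_I=a_I(E_1,\dots,E_h)$.

\begin{defn}
The tuple $\mathbf B$ is a \emph{partial copy} if $a_I(\mathbf B)\le a_I$ for all such $I$. Its entries need not be distinct. A family is \emph{strongly free} if no partial copy consists of its members.

A \emph{pattern} is a family $\J\subseteq\Pw(J)$ on a finite ground set $J$. Its \emph{polynomial} is
\[
P_\J(x)=\sum_{B\in\J}x^{|B|}(1-x)^{|J|-|B|}.
\]
If $J\subseteq[n]$, the pattern generates the junta $\gen\J=\{A\in\binom{[n]}k:A\cap J\in\J\}$. A strongly free pattern is \emph{optimal} if the coefficient sequence of $P_\J$, read from the constant term upwards, is lexicographically largest among all strongly free patterns on all finite ground sets.
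\end{defn}

Since the ground set is unrestricted, it is not evident that an optimal pattern exists.

\begin{thm}\label{thm:exact}
For every $H$ there are constants $j_0$ and $C$ such that the following hold.
\begin{enumerate}
\item There is an optimal pattern on at most $j_0$ points. Denote its polynomial by $P_H(x)=\sum_\ell c_\ell x^\ell$.
\item For all $C<k<n/C$,
\[
\ex_k(n,H^+)=\sum_{\ell=0}^{j_0}c_\ell\binom{n-\ell}{k-\ell},
\]
and the extremal families are exactly the juntas generated by optimal patterns on at most $j_0$ points.
\end{enumerate}
\end{thm}

The proof gives a computable $j_0$, so $P_H$ and the extremal families can be found by a finite search. No condition is imposed on $H$. Some restriction $n\ge Ck$ is needed, as the optimal junta can change with $k/n$ already for $h=2$; compare~\cite{AK}.

\subsubsection{Applications and limitations}

The optimal patterns do not depend on $n$ or $k$. Hence a solution of a Tur\'an problem for large fixed $k$ and $n\to\infty$ is automatically valid whenever $C<k<n/C$. For example, \cite[Theorem~1.1]{KN2} says that the families below are the extremal ones when $k\ge5$ and $n\ge n_0(s,k)$, and so Theorem~\ref{thm:exact} gives the following.

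\begin{cor}
Let $s\ge3$ be odd and let $C(s)<k<n/C(s)$. The largest families in $\binom{[n]}k$ with no sunflower of $s$ petals and a one-point kernel are the families
\[
\{A:\ A\cap(K_1\cup K_2)\ne\emptyset,\ |A\cap K_1|\ne1,\ |A\cap K_2|\ne1\},
\]
where $K_1,K_2$ are disjoint $s$-sets.
\end{cor}

We do not know whether the extremal families remain juntas of bounded size for $n/C\le k\le(1/h-\zeta)n$. In that range we have only the approximate statement of Theorem~\ref{thm:approx}.

\subsection{Techniques}

\noindent\textbf{Nested sets of coordinates.} In~\cite{KL}, the members of $\F$ that meet the junta's coordinates in too many points are discarded, and this costs a factor $k/n$. To keep them, we build a chain $V_0\subseteq\dots\subseteq V_L$ in which each set repairs the irregular slices of the preceding one. The process need not stabilize. However, a partial copy made of small sets misses one of the gaps $V_{i+1}\setminus V_i$, and at that stage all of its slices are regular. Pigeonholing over scales in this way is familiar from strong regularity lemmas.

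\medskip\noindent\textbf{Random patterns.} For $k=O(\log n)$ the exponential term in~\eqref{eq:KL} is unavoidable, and it hides the lower-order terms of the Tur\'an number. We instead dominate $\F$ by a \emph{random} strongly free pattern on $n^{\varepsilon}$ coordinates. If $\F$ is extremal, this pattern must be almost deterministic. This step builds on the delta-system method and the counting over subedges in~\cite{FF}, and on sampling from the shadow~\cite{KMV}. The constant $1-1/\Delta$ comes from the standard entropy argument behind finite de Finetti theorems and correlation rounding~\cite{RT}.

\medskip\noindent\textbf{An exchange argument.} We show that every coordinate that matters to an optimal pattern already matters on sets of bounded size. This bounds the number of coordinates independently of the accuracy $r$. We can then take $r$ much larger than that bound and finish by bootstrapping, as in~\cite{KL}.

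\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:patterns} studies patterns. Sections~\ref{sec:large} and~\ref{sec:small} treat large and small $k$. Section~\ref{sec:main} proves the two main theorems and gives the examples showing tightness.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We put $p=k/n$. Logarithms are natural. The \emph{measure} $\mu$ of a uniform family is its density in its own universe. A uniformly random $A\in\binom{[n]}k$ contains a given $\ell$-set with probability $\pi_\ell=\prod_{i<\ell}\frac{k-i}{n-i}$. We have $\pi_{\ell+1}\le p\,\pi_\ell$, so $\pi_\ell\le p^\ell$, and $\pi_\ell\ge(p/2)^\ell$ for $k\ge2\ell$. In particular $\Pr[|A\cap V|\ge R]\le(|V|p)^R$.

\medskip\noindent\textbf{Slices.} For $B\subseteq V\subseteq[n]$, let
\[
\F_V^B=\{A\setminus B:A\in\F,\ A\cap V=B\}\subseteq\binom{[n]\setminus V}{k-|B|}.
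\]
When $V$ is understood, the \emph{weight} of $B$ is $w(B)=\Pr[A\cap V=B]$. For $k\ge 2|B|$,
\begin{equation}\label{eq:weight}
(p/2)^{|B|}(1-|V|p)\le w(B)\le p^{|B|}.
\end{equation}
A family $\G$ is \emph{$(s,\varepsilon)$-capturable} if $\mu(\G_S^\emptyset)\le\varepsilon$ for some $S$ with $|S|\le s$, and \emph{$(s,\varepsilon)$-uncapturable} otherwise~\cite{DF}.

\medskip\noindent\textbf{Partial copies.} Let $D=\max(1,\sum_Ia_I)$ and $t=a_{[h]}+1$. For large $k$, the copies of $H^+$ are, up to order, the tuples $\mathbf A$ of $k$-sets with $a_I(\mathbf A)=a_I$ for all $I$. We use the following facts.
\begin{enumerate}
\item[(F1)] A partial copy remains one if we delete a point from all of its sets, or add an unused point to one of them. Hence a strongly free pattern generates an $H^+$-free junta.
\item[(F2)] A set with more than $D$ points occurs at most once in a partial copy.
\item[(F3)] The family $\{B\}$ is strongly free if and only if $|B|\ge t$. A sunflower of $h$ distinct $t$-sets is a partial copy. So by the Erd\H os--Rado sunflower lemma, a strongly free family has at most $t!\,h^t$ members of size $t$.
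\item[(F4)] Let $\mathbf B$ be a partial copy in $\Pw(V)$. Its \emph{residue} is the tuple $\mathbf Y$, unique up to isomorphism, with $a_I(\mathbf Y)=a_I-a_I(\mathbf B)$ for all $I$ and with no point of degree one. It has at most $D$ points. If $\F$ is $H^+$-free, then the slices $\F_V^{B_1},\dots,\F_V^{B_h}$ are \emph{cross free} of the expansion of $\mathbf Y$. This means that no ordered copy of the expansion has its $u$-th edge in the $u$-th slice for all $u$.
\end{enumerate}

\subsection{Results from the literature}

\begin{thm}[Keller and Lifshitz {\cite[Propositions 7.1 and 8.1]{KL}}]\label{thm:KL}
For any $h,D,r$ there are $s,C$ such that the following holds. Let $\G_u\subseteq\binom{[n]}{k_u}$, $u\in[h]$, with $C<k_u<n/C$, be cross free of the expansion of an ordered hypergraph with $h$ edges of size at most $D$.
\begin{enumerate}
\item[(a)] If $k_u>C\log n$ for all $u$, then some $\G_u$ is $(s,(k_u/n)^r)$-capturable.
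\item[(b)] If all the families but one have measure at least $1-\varepsilon$, where $\varepsilon\le(\min_uk_u/n)^{2D}$, then the remaining family has measure at most $C\varepsilon^r$.
\end{enumerate}
\end{thm}

\begin{thm}[Lifshitz {\cite[Theorem 3]{L}}]\label{thm:L}
For any $H$ and $\varepsilon>0$ there is $j$ such that the following holds. If $\varepsilon n\le k\le(1/h-\varepsilon)n$ and $\F\subseteq\binom{[n]}k$ is $H^+$-free, then $\mu(\F\setminus\G)\le\varepsilon$ for some $H^+$-free $j$-junta $\G$.
\end{thm}

The next lemma is a well-known form of the Kruskal--Katona theorem; compare~\cite{BT}.

\begin{lem}\label{lem:KK}
Let $1\le m\le k$ and $\G\subseteq\binom{[N]}k$. If all $m$-subsets of members of $\G$ lie in a family of measure $q$, then $\mu(\G)\le q^{\lfloor k/m\rfloor}$.
\end{lem}

\begin{proof}
We may assume $|\G|=\binom xk$ with $x\in[k,N]$ real. Lov\'asz's version of the Kruskal--Katona theorem gives $q\ge\prod_{i<m}\frac{x-i}{N-i}$. Also $\mu(\G)=\prod_{i<k}\frac{x-i}{N-i}$, and these factors lie in $[0,1]$ and are non-increasing in $i$.
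\end{proof}

\section{Strongly Free Patterns}\label{sec:patterns}

\subsection{Reducing the number of coordinates}

\begin{lem}[Gap lemma]\label{lem:gap}
Let $L=hR$, let $V_0\subseteq\dots\subseteq V_L$, and let $\G_i\subseteq\Pw(V_i)$ be strongly free for $0\le i<L$. Let $\J$ consist of the sets $B\subseteq V_L$ with $|B|<R$ such that for every $i<L$,
\[
B\cap(V_{i+1}\setminus V_i)\ne\emptyset\qquad\text{or}\qquad B\cap V_i\in\G_i.
\]
Then $\J$ is strongly free.
\end{lem}

\begin{proof}
A partial copy in $\J$ has fewer than $L$ points, so it misses some $V_{i+1}\setminus V_i$. By (F1), intersecting its sets with $V_i$ gives a partial copy in $\G_i$, which is impossible.
\end{proof}

Let $\K$ be a family whose members have size at most $\kappa$. Call a set $X$ \emph{flexible} for $\K$ if no set of at most $h\kappa$ points outside $X$ meets every member of $\K$ that contains $X$. If $X$ is not flexible, fix a set $W(X)$ that shows this. (We take $W(X)=\emptyset$ if no member contains $X$.) Flexible sets play the role of sunflower kernels in the delta-system method.

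\begin{lem}\label{lem:flex}
If $X_1,\dots,X_h$ are flexible, then there are $A_1,\dots,A_h\in\K$ with $a_I(\mathbf A)=a_I(\mathbf X)$ for all $I$.
\end{lem}

\begin{proof}
For $u=1,\dots,h$ in turn, choose a member $A_u\supseteq X_u$ that avoids
\[
(A_1\cup\dots\cup A_{u-1}\cup X_{u+1}\cup\dots\cup X_h)\setminus X_u.
\]
Then $A_u\cap A_v=X_u\cap X_v$ for all $u\ne v$.
\end{proof}

\begin{lem}[Projection lemma]\label{lem:proj}
For every $R$ there is $j(R)$ with the following property. Let $\K\subseteq\Pw(S)$ be strongly free, with all members of size less than $R$. Then there are $J\subseteq S$ with $|J|\le j(R)$ and a strongly free $\J\subseteq\Pw(J)$ such that $B\cap J\in\J$ for all $B\in\K$.
\end{lem}

\begin{proof}
Use flexibility for $\K$ with $\kappa=R$. Let $V_0=\emptyset$. Form $V_{i+1}$ by adding to $V_i$ the sets $W(X)$ for all non-flexible $X\subseteq V_i$ with $|X|<R$. Then $J=V_{hR}$ has size bounded in terms of $h$ and $R$.

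The family $\G_i$ of flexible subsets of $V_i$ is strongly free by Lemma~\ref{lem:flex}. Let $\J$ be the pattern of Lemma~\ref{lem:gap}. If $B\in\K$ and $X=B\cap V_i$ is not flexible, then $B$ meets $W(X)$, necessarily in a point of $V_{i+1}\setminus V_i$. Hence $B\cap J\in\J$.
\end{proof}

\subsection{Optimal patterns}

The \emph{extension} of a pattern $\J\subseteq\Pw(J)$ to $J'\supseteq J$ is $\{B\subseteq J':B\cap J\in\J\}$. It has the same polynomial, and it is strongly free if $\J$ is.

A strongly free pattern is \emph{$r$-optimal} if its coefficients of $x^0,\dots,x^r$ form the lexicographically largest sequence among strongly free patterns. Since the set $B$ contributes $x^{|B|}$ plus higher terms, we have the following principle.

\begin{quote}
$(*)$ Let $\J$ be $r$-optimal, and let $\J'$ be strongly free on the same ground set. If the two patterns differ on a set of size at most $r$, then one of the smallest sets in their symmetric difference belongs to $\J$.
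\end{quote}

Put $j_0=j(D+2)$. The point of the next proposition is that $j_0$ does not depend on $r$.

\begin{prop}\label{prop:support}
Let $r\ge D+1$ and let $\J\subseteq\Pw(J)$ be $r$-optimal. Then there is $J_0\subseteq J$ with $|J_0|\le j_0$ such that for all $B\subseteq J$ with $|B|\le r$, we have $B\in\J$ if and only if $B\cap J_0\in\J$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:proj} to the members of $\J$ of size at most $D+1$. This gives $J_0$ and a strongly free pattern on $J_0$ whose extension $\J'$ to $J$ contains all these members. By $(*)$, the patterns $\J$ and $\J'$ agree on all sets of size at most $D+1$. So the assertion holds for such sets.

Fix $y\in J\setminus J_0$, and let $\J_y=\{B\subseteq J:B\setminus\{y\}\in\J\}$. This pattern is strongly free by (F1). It suffices to show that $\J_y$ agrees with $\J$ on all sets of size at most $r$, since we can then delete the points of $B\setminus J_0$ one at a time.

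Suppose it does not. The two patterns agree on sets that avoid $y$. So by $(*)$, some smallest set in their symmetric difference has the form $B\cup\{y\}$, where $|B|<r$, $B\cup\{y\}\in\J$ and $B\notin\J$. By the first paragraph, $|B|>D$.

We claim that $\J_y\cup\{B\}$ is strongly free. A partial copy in it must use $B$, and by (F2) it uses $B$ exactly once. Delete $y$ from the other $h-1$ sets and add $y$ to $B$. By (F1) the result is a partial copy, and all of its sets lie in $\J$. This proves the claim.

Now $B$ is the unique smallest set on which $\J_y\cup\{B\}$ and $\J$ differ, and $B\notin\J$. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
Fix $r\ge D+1$. Deleting the members of size greater than $r$ from a strongly free pattern does not change its first $r+1$ coefficients. Applying Lemma~\ref{lem:proj} to what remains cannot decrease them lexicographically. Thus only the finitely many patterns on $j(r+1)$ points need to be compared, and an $r$-optimal pattern $\J$ exists.

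By Proposition~\ref{prop:support}, the pattern $\J\cap\Pw(J_0)$ on $J_0$ has the same first $r+1$ coefficients, so it is $r$-optimal too. Up to isomorphism there are finitely many patterns on at most $j_0$ points. One of them is therefore $r$-optimal for infinitely many $r$, and this pattern is optimal.
\end{proof}

\begin{lem}\label{lem:sat}
Let $\J\subseteq\Pw(J)$ be optimal, and let $B\subseteq J$ with $B\notin\J$. Then there is a partial copy with $B$ in one position and members of $\J$ in the other $h-1$ positions.
\end{lem}

\begin{proof}
Take a set $T$ of $D+1$ new points, and add $B\cup T$ to the extension of $\J$ to $J\cup T$. By $(*)$ the resulting pattern contains a partial copy. This copy uses $B\cup T$, and by (F2) it does so exactly once. Intersect its sets with $J$.
\end{proof}

\section{The Case of a Large $k$}\label{sec:large}

\begin{prop}\label{prop:large}
For every $\rho\in\mathbb N$ there are $K,j$ such that the following holds for $K\log n<k<n/K$. If $\F\subseteq\binom{[n]}k$ is $H^+$-free, then $\mu(\F\setminus\gen\J)\le p^\rho$ for some strongly free pattern $\J$ on at most $j$ points.
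\end{prop}

\begin{proof}
Let $R=\rho+1$ and $L=hR$, and let $s$ be given by Theorem~\ref{thm:KL} with $r=R+1$. Start from $V_0=\emptyset$. Given $V_i$, let
\[
\G_i=\{B\subseteq V_i:\ |B|<R,\ \F_{V_i}^B\text{ is $(s,p^R)$-uncapturable}\}.
\]
For every other $B\subseteq V_i$ with $|B|<R$, choose $S_{i,B}\subseteq[n]\setminus V_i$ of size at most $s$ with $\mu(\F^B_{V_i\cup S_{i,B}})\le p^R$. Add all these sets to $V_i$ to form $V_{i+1}$. The size of $V_L$ is at most a constant $j$ that does not depend on $K$.

Let $K$ be large. Each slice $\F_{V_i}^B$ with $|B|<R$ has uniformity $k'$ and a ground set of size $n'$, where $(k'/n')^{R+1}\le(2p)^{R+1}\le p^R$. So (F4) and Theorem~\ref{thm:KL}(a) show that each $\G_i$ is strongly free. Let $\J$ be the pattern of Lemma~\ref{lem:gap}.

Suppose that $A\in\F\setminus\gen\J$ and $|A\cap V_L|<R$. Then for some $i$, the set $B=A\cap V_i$ is not in $\G_i$ and $A$ avoids $S_{i,B}$. For each $i$, such sets $A$ have total measure at most $p^R$. Therefore
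\[
\mu(\F\setminus\gen\J)\le(jp)^R+Lp^R\le p^\rho.\qedhere
\]
\end{proof}

\section{The Case of a Small $k$}\label{sec:small}

In this section we prove two propositions.

\begin{prop}\label{prop:smallex}
For any $\rho,K$ there are $C,j$ such that the following holds for $C<k\le K\log n$. If $\F\subseteq\binom{[n]}k$ is extremal, then $\mu(\F\setminus\gen\J)\le p^\rho$ for some strongly free pattern $\J$ on at most $j$ points.
\end{prop}

\begin{prop}\label{prop:smallall}
For any $\rho,K$ and $0<\zeta<1/\Delta$ there are $C,j$ such that the following holds for $C<k\le K\log n$. If $\F\subseteq\binom{[n]}k$ is $H^+$-free, then some strongly free pattern $\J$ on at most $j$ points satisfies
\[
\mu(\F\setminus\gen\J)\le\tfrac12(1-1/\Delta+\zeta)^k\,\mu(\gen\J)+p^\rho.
\]
\end{prop}

\subsection{Proof overview}

Fix constants $K$, $R>t$ and $0<\varepsilon\le1/4$, and an $H^+$-free family $\F$ with $k\le K\log n$. We assume that $k$, and hence $n$, is large in terms of all constants. Flexibility now refers to $\F$, with $\kappa=k$.

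We first discard a negligible part of $\F$ and find a set $V$ of at most $n^\varepsilon$ coordinates outside which the remaining sets can be modified almost freely. Every small set $Z$ disjoint from $V$ then defines a strongly free pattern on $V$. Averaging over $Z$ gives Proposition~\ref{prop:smallex}. For Proposition~\ref{prop:smallall} we also show, using entropy, that the dense slices form a strongly free pattern. In both cases the projection lemma shrinks $V$ to bounded size.

\subsection{Choosing the coordinates}

Set
\[
L=hR,\qquad\beta=\frac{\varepsilon}{3R^{L+1}},\qquad M=\Big\lceil\frac{2R+2}\beta\Big\rceil,\qquad b=D(D+2)M^2.
\]
A set $Y$ disjoint from $X$ is \emph{$X$-bad} if $|Y|\le D$ and $X\cup Y$ is not flexible. For $S$ disjoint from $X$, we say that $X$ is \emph{$S$-good} if some set of at most $b$ points meets every $X$-bad subset of $S$. In that case $\emptyset$ is not $X$-bad, and $X$ is $S'$-good for every $S'\subseteq S$.

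\begin{lem}\label{lem:good}
For every $X$ with $|X|<R$ there is $T(X)\subseteq[n]\setminus X$ with $|T(X)|\le n^{2\beta}$ and the following property. The sets $A\in\F$ that contain $X$, avoid $T(X)$, and for which $X$ is not $(A\setminus X)$-good, have measure at most $n^{-2R-1}$.
\end{lem}

\begin{proof}
Let $\sigma(y)$ be the sum of $p^{|Y|}$ over the $X$-bad sets $Y$ with $y\in W(X\cup Y)$. Put $T(X)=\{y:\sigma(y)\ge n^{-\beta}\}$. Since $\sum_{|Y|\le D}p^{|Y|}\le(D+1)k^D$, we have
\[
\sum_y\sigma(y)\le h(D+1)k^{D+1}\le n^\beta,
\]
and so $|T(X)|\le n^{2\beta}$.

If $\emptyset$ is $X$-bad, then $W(X)\subseteq T(X)$, and no $A$ as in the statement exists. Otherwise, consider such an $A$. A maximal collection of disjoint $X$-bad subsets of $A\setminus X$ has more than $(D+2)M^2$ members $Y_l$, since its union meets every $X$-bad subset. For each $l$ choose $y_l\in A\cap W(X\cup Y_l)$. Then $y_l\notin Y_l$ and $y_l\notin T(X)$. There are two possibilities.

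\emph{Some point $y$ equals $y_l$ for $M$ indices $l$.} Summing over $y\notin T(X)$ and the $M$ disjoint sets, a random $k$-set contains such a configuration with probability at most
\[
\sum_{y\notin T(X)}p\,\sigma(y)^M\le kn^{-\beta M}.
\]

\emph{No point is repeated $M$ times.} Then each set $Y_l\cup\{y_l\}$ meets at most $(D+1)M+1$ sets of this form, including itself. So $M$ of them are pairwise disjoint. A random $k$-set contains such a configuration with probability at most
\[
\Big(\sum_{|Y|\le D}p^{|Y|}\cdot hk\cdot p\Big)^M\le\big(h(D+1)k^{D+2}/n\big)^M\le n^{-M/2}.
\]
The sum of the two bounds is at most $n^{-2R-1}$.
\end{proof}

Let $V_0=\emptyset$, and form $V_{i+1}$ by adding to $V_i$ all the sets $T(X)$ with $X\subseteq V_i$ and $|X|<R$. Put $V=V_L$. From $|V_{i+1}|+1\le(|V_i|+1)^Rn^{3\beta}$ we get
\begin{equation}\label{eq:V}
(|V|+1)^R\le n^\varepsilon.
\end{equation}
Let $\F'$ consist of the sets $A\in\F$ with $|A\cap V|<R$ such that for every $i<L$,
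\begin{equation}\label{eq:regular}
A\cap(V_{i+1}\setminus V_i)\ne\emptyset\qquad\text{or}\qquad A\cap V_i\text{ is $(A\setminus V_i)$-good}.
\end{equation}
If $|A\cap V|<R$ and \eqref{eq:regular} fails for $i$, then $A$ is counted in Lemma~\ref{lem:good} with $X=A\cap V_i$. There are at most $n^R$ choices of $X$, so
\begin{equation}\label{eq:discard}
\mu(\F\setminus\F')\le(|V|p)^R+n^{-R-1}\le n^{-R/2}\le p^{R/2}.
\end{equation}
For $B\subseteq V$ with $|B|<R$, write $f(B)=\mu((\F')_V^B)$. Then $\mu(\F')=\sum_Bw(B)f(B)$.

\subsection{A random pattern -- proof of Proposition~\ref{prop:smallex}}

Let $m=hb+D$, and let $Z$ be an $m$-subset of $[n]\setminus V$. For each $i$, the $Z$-good subsets of $V_i$ form a strongly free family. Indeed, suppose that $\mathbf X$ is a partial copy among them. After removing from $Z$ the $h$ sets of at most $b$ points that witness goodness, at least $D$ points remain. Place the residue $\mathbf Y$ of $\mathbf X$ on these points. Every $X_u\cup Y_u$ is then flexible, and Lemma~\ref{lem:flex} gives a copy of $H^+$ in $\F$.

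Lemma~\ref{lem:gap} turns these families into a strongly free pattern $\J_Z$ on $V$. Choose $Z$ uniformly at random, and let $q(B)=\Pr[B\in\J_Z]$. By~\eqref{eq:regular}, if $A\in\F'$ then $A\cap V\in\J_Z$ for \emph{every} $m$-subset $Z$ of $A\setminus V$. So Lemma~\ref{lem:KK} gives
\begin{equation}\label{eq:fq}
f(B)\le q(B)^\lambda,\qquad\text{where }\lambda=\lfloor(k-R)/m\rfloor\ge\max(2,k/(2m)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:smallex}]
Take $R=2\rho+2+t$ and $\varepsilon=1/4$. Every $\gen{\J_Z}$ is $H^+$-free and $\F$ is extremal. Hence, by \eqref{eq:discard} and~\eqref{eq:fq},
\[
\sum_Bw(B)q(B)=\mathbb E\,\mu(\gen{\J_Z})\le\mu(\F)\le\sum_Bw(B)q(B)^2+p^{\rho+1}.
\]
That is, $\sum_Bw(B)q(B)(1-q(B))\le p^{\rho+1}$.

Let $\K=\{B:q(B)>1-1/h\}$. Any $h$ members of $\K$ lie in a common $\J_Z$, so $\K$ is strongly free. Outside $\K$ we have $f\le q\le hq(1-q)$. Therefore
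\[
\mu(\F\setminus\gen\K)\le(h+1)p^{\rho+1}\le p^\rho.
\]
Lemma~\ref{lem:proj} gives a strongly free pattern $\J$ on at most $j(R)$ points with $\gen\K\subseteq\gen\J$.
\end{proof}

\subsection{Dense slices -- proof of Proposition~\ref{prop:smallall}}

The next lemma says that a family of measure $x^k$ behaves like a complete hypergraph on an $x$-fraction of the points.

\begin{lem}\label{lem:entropy}
For any $D,b$ and $\eta,\delta>0$ there is $k_0$ with the following property. Let $k\ge k_0$, $N\ge k^2$ and $x\in[1/5,1]$, and let $\G\subseteq\binom{[N]}k$ have measure at least $x^k$. Suppose that some nonempty sets of size at most $D$ are called bad, and that for each $A\in\G$ some set of at most $b$ points meets all bad subsets of $A$. Then there is $U\subseteq[N]$ with $|U|\ge(x-\eta)N$ that contains at most $\delta N^s$ bad $s$-sets for each $s\le D$.
\end{lem}

\begin{proof}
All $o(1)$ terms are as $k\to\infty$. Let $(z_1,\dots,z_k)$ be a uniformly random ordering of a uniformly random member of $\G$. Writing $\mathsf H$ for entropy, put
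\[
g_i=\log N-\mathsf H(z_{i+1}\mid z_1,\dots,z_i)\qquad(0\le i<k).
\]
These numbers are non-negative, and they are non-decreasing by exchangeability. Their sum is $\log(N^k/(k!\,|\G|))\le k\log(1/x)+\log2$. With $\ell=\lfloor\sqrt k\rfloor$, it follows that $g_{\ell D}\le\log(1/x)+o(1)\le2$. So some $i\le(\ell-1)D$ satisfies $g_{i+D}-g_i\le2/\ell$.

Condition on $\omega=(z_1,\dots,z_i)$, and let $\nu_\omega$ be the law of $z_{i+1}$. The relative entropy of the conditional law of $(z_{i+1},\dots,z_{i+D})$ with respect to $\nu_\omega^{\otimes D}$ has mean
\[
\sum_{l=0}^{D-1}(g_{i+l}-g_i)=o(1).
\]
The tuple $(z_{i+1},\dots,z_{i+D})$ contains a bad set with probability at most $bD/k$. By Pinsker's inequality, a sample from $\nu_\omega^{\otimes D}$ contains a bad set with probability $o(1)$ on average over $\omega$.

Fix a small constant $\tau>0$. The relative entropy of $\nu_\omega$ with respect to the uniform law has mean $g_i\le2$. So it is at most $g_i+\tau$ with probability at least $\tau/(2+\tau)$. We can therefore fix $\omega$ such that $\nu=\nu_\omega$ has relative entropy at most $\log(1/x)+2\tau$, and a sample from $\nu^{\otimes D}$ contains a bad set with probability $o(1)$.

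Let $U=\{v:\nu(v)\ge\tau/N\}$, so that $\nu(U)\ge1-\tau$. The data processing inequality for the indicator of $U$ gives
\[
(1-\tau)\log(N/|U|)\le\log(1/x)+2\tau+\mathsf H_2(\tau),
\]
where $\mathsf H_2$ is the binary entropy function. Hence $|U|\ge(x-\eta)N$ if $\tau$ is small in terms of $\eta$. Each bad $s$-subset of $U$ is listed by the first $s$ entries of the sample with probability at least $(\tau/N)^s$. So there are only $o(N^s)$ such subsets.
\end{proof}

We return to the family $\F'$, and fix $0<\zeta<1/\Delta$.

\begin{lem}\label{lem:dense}
Let $\K$ be a family of subsets of $V$ of size less than $R$. Suppose that $f(B)\ge x_B^k$ for all $B\in\K$, where $x_B\in[1/4,1]$. Suppose also that the numbers $1-x_B$ sum to at most $1-\zeta$ over any at most $\Delta$ distinct members of $\K$. Then $\K$ is strongly free.
\end{lem}

\begin{proof}
Suppose that $\mathbf B$ is a partial copy in $\K$. Choose $i<L$ such that $\mathbf B$ misses $V_{i+1}\setminus V_i$. The sets $X_u=B_u\cap V_i$ form a partial copy. By~\eqref{eq:regular}, $X_u$ is $S$-good for every $S\in(\F')_V^{B_u}$.

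Put $N=n-|V|$, and note that $x_B^k=(x_B-o(1))^{k-|B|}$. For each distinct $B$ in $\mathbf B$, apply Lemma~\ref{lem:entropy} to $(\F')_V^B$ and the $(B\cap V_i)$-bad sets, with a small constant $\delta$. This gives $U_B\subseteq[n]\setminus V$ of size at least $(x_B-\zeta/(2\Delta))N$, with at most $\delta N^s$ bad $s$-subsets for each $s\le D$.

If $a_I>a_I(\mathbf X)$, then $|I|\le\Delta$. By hypothesis, the set $U_I=\bigcap_{u\in I}U_{B_u}$ then has at least $\zeta N/2$ points. For each such $I$, choose $a_I-a_I(\mathbf X)$ points of $U_I$, uniformly and independently. Let $Y_u\subseteq U_{B_u}$ consist of the points chosen for the sets $I$ that contain $u$.

The probability that two chosen points coincide, or that some $Y_u$ is $X_u$-bad, is at most $o(1)+h\,D!\,(2/\zeta)^D\delta<1$. If neither happens, then $\mathbf Y$ is the residue of $\mathbf X$ and every $X_u\cup Y_u$ is flexible. Lemma~\ref{lem:flex} now gives a copy of $H^+$ in $\F$, a contradiction.
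\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallall}]
Take $R=2\rho+t$ and $\varepsilon=\zeta/16$. Put $c=1-1/\Delta+\zeta/2$ and $\theta=c^k\ge2^{-k}$. Note that $\Delta(1-c)\le1-\zeta$. We will find a strongly free pattern $\K$, with members of size less than $R$, such that
\begin{equation}\label{eq:goal}
\mu(\F'\setminus\gen\K)=O\big(e^{\zeta k/4}\theta\big)\,\mu(\gen\K).
\end{equation}
Since $ce^{\zeta/4}\le c+\zeta/3$, the proposition then follows from \eqref{eq:discard} and Lemma~\ref{lem:proj}.

By \eqref{eq:fq} and (F3), we have $f(B)=0$ for $|B|<t$. Call $B$ \emph{dense} if $f(B)\ge\theta$. By a \emph{star} we mean the pattern $\{T\}$ on a $t$-set $T$. It is strongly free, and its junta has measure at least $(p/2)^t$.

\medskip\noindent\textbf{Case 1: $k\le\frac14\log n$.} Here $\theta\ge n^{-1/4}$. By~\eqref{eq:V}, the sets that meet $V$ in more than $t$ points have measure at most $(|V|p)^{t+1}\le\theta p^t$. If $B$ is not dense, then \eqref{eq:fq} gives
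\[
f(B)\le q(B)\,\theta^{1-1/\lambda}\le4^m\theta\,q(B).
\]
Moreover $\sum_{|B|=t}q(B)\le t!\,h^t$ by (F3). So the part of $\F'$ outside the slices of dense $t$-sets has measure $O(\theta p^t)$.

Let $\K$ be the family of dense $t$-sets, which is strongly free by Lemma~\ref{lem:dense}. If there are no dense $t$-sets, let $\K$ be a star. In both cases $\mu(\gen\K)=\Omega(p^t)$, using~\eqref{eq:weight}, and \eqref{eq:goal} follows.

\medskip\noindent\textbf{Case 2: $k>\frac14\log n$.} By~\eqref{eq:V}, there are at most $e^{\zeta k/4}$ sets $B\subseteq V$ with $|B|<R$. If none is dense, then $\mu(\F')\le e^{\zeta k/4}\theta p^t$, and a star satisfies~\eqref{eq:goal}.

Otherwise, let $B_0$ be a dense set of largest weight. Let $B_1$ have the largest weight among the sets $B$ with $f(B)w(B)\ge\theta w(B_0)$; the set $B_0$ is one of these. Put
\[
\K=\{B_1\}\cup\{B:f(B)w(B)\ge\theta w(B_1)\}.
\]
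Then \eqref{eq:goal} holds, because $\mu(\gen\K)\ge w(B_1)$. It remains to show that $\K$ is strongly free. If $\K=\{B_1\}$, this follows from (F3), as $f(B_1)>0$.

Otherwise write $w(B_1)/w(B_0)=y^k$ with $y\ge1$, so that $f(B_1)\ge(c/y)^k$. Let $B$ be any other member of $\K$. The choice of $B_1$ gives $w(B)\le w(B_1)$, so $B$ is dense. The choice of $B_0$ then gives $w(B)\le w(B_0)$, so $f(B)\ge(cy)^k$. In particular $cy\le1$ and $c/y\ge c^2\ge1/4$.

Set $x_{B_1}=c/y$, and $x_B=cy$ for the other members. Since $1/y+(\Delta-1)y\ge\Delta$ for $y\ge1$, the sum of $1-x_B$ over at most $\Delta$ distinct members is at most
\[
(1-c/y)+(\Delta-1)(1-cy)\le\Delta(1-c)\le1-\zeta.
\]
Lemma~\ref{lem:dense} completes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\subsection{Proof of the approximation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $\zeta<1/\Delta$. Note that $p<1/2$. If $\mu(\F)\le p^{r+2t}$, take $\G$ to be the family of sets that contain a fixed $t$-set; its measure is at least $(p/2)^t\ge p^{2t}$. So assume $\mu(\F)>p^{r+2t}$.

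Let $\rho=2r+2t+3$ and $\gamma=\frac12(1-1/\Delta+\zeta)^k$, and let $K$ be given by Proposition~\ref{prop:large}. There is an $H^+$-free junta $\G$ on boundedly many points with
\[
\mu(\F\setminus\G)\le\gamma\mu(\G)+p^\rho.
\]
For $k\le K\log n$ this is Proposition~\ref{prop:smallall}. For $K\log n<k<n/K$ it is Proposition~\ref{prop:large}. For $k\ge n/K$ it is Theorem~\ref{thm:L} with $\varepsilon=\min(\zeta,K^{-\rho})$.

Now $p^{r+2t}<\mu(\F)\le\frac32\mu(\G)+p^\rho$, so $\mu(\G)\ge p^{r+2t}/3$. Hence $p^\rho\le3p^{r+3}\mu(\G)\le\frac12p^r\mu(\G)$, and
\[
\mu(\F\setminus\G)\le(\gamma+\tfrac12p^r)\,\mu(\G)\le\max(2\gamma,p^r)\,\mu(\G).\qedhere
\]
\end{proof}

\subsection{Proof of the exact theorem}

Let $\J$ be a pattern on $J\subseteq[n]$, with $P_\J=\sum_\ell d_\ell x^\ell$. Inclusion--exclusion gives
\begin{equation}\label{eq:poly}
\mu(\gen\J)=\sum_\ell d_\ell\pi_\ell,\qquad\text{that is,}\qquad|\gen\J|=\sum_\ell d_\ell\binom{n-\ell}{k-\ell}.
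\end{equation}
The $d_\ell$ are integers with $\sum_\ell|d_\ell|\le3^{|J|}$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
By (F1) and \eqref{eq:poly}, all optimal patterns on at most $j_0$ points generate $H^+$-free families of the stated size. It suffices to prove that every extremal family $\F$ is of this form. Let $r=2j_0+2D+4$, and let $C$ be large.

\medskip\noindent\textbf{Step 1: $\F$ is close to an optimal junta.} Apply Propositions~\ref{prop:large} and~\ref{prop:smallex} with $\rho=r+1$. They give a strongly free pattern $\J$ on at most $j$ points with $\mu(\F\setminus\gen\J)\le p^{r+1}$, where $j$ depends only on $H$. Since $\F$ is extremal,
\[
\sum_\ell c_\ell\pi_\ell-\mu(\gen\J)\le p^{r+1}.
\]
Suppose that the lowest term of $P_H-P_\J$ has degree $\ell\le r$. Its coefficient is a positive integer. By~\eqref{eq:poly}, the left-hand side is then at least $\pi_\ell(1-O(p))\ge\frac12(p/2)^r>p^{r+1}$, a contradiction. So $\J$ is $r$-optimal.

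Take $J_0$ from Proposition~\ref{prop:support}, and let $\J_0=\J\cap\Pw(J_0)$, a pattern on $J_0$. The polynomials $P_{\J_0}$ and $P_H$ agree up to degree $r$, and both have degree at most $j_0$. Thus $\J_0$ is optimal. The juntas $\gen\J$ and $\gen{\J_0}$ differ only on sets that meet the ground set of $\J$ in more than $r$ points. Using extremality again,
\begin{equation}\label{eq:close}
\mu(\gen{\J_0}\setminus\F)\le\mu(\F\setminus\gen{\J_0})\le p^{r+1}+(jp)^{r+1}\le p^r.
\end{equation}

\medskip\noindent\textbf{Step 2: Bootstrapping.} Let $\delta=\max_{B\in\J_0}(1-\mu(\F_{J_0}^B))$. By~\eqref{eq:weight}, every subset of $J_0$ has weight at least $p^{j_0+1}$. So
\[
\delta p^{j_0+1}\le\mu(\gen{\J_0}\setminus\F),
\]
and \eqref{eq:close} gives $\delta\le p^{j_0+2D+3}$.

Let $B\subseteq J_0$ with $B\notin\J_0$. By Lemma~\ref{lem:sat} and (F4), the slice $\F_{J_0}^B$ and $h-1$ slices of measure at least $1-\delta$ are cross free of the expansion of a residue. Since $\delta<(p/2)^{2D}$, Theorem~\ref{thm:KL}(b) with exponent $2$ gives $\mu(\F_{J_0}^B)\le C'\delta^2$, where $C'$ depends only on $H$. (If $\delta=0$, let $\varepsilon\to0$ in that theorem.) Consequently
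\[
\delta p^{j_0+1}\le\mu(\gen{\J_0}\setminus\F)\le\mu(\F\setminus\gen{\J_0})\le C'\delta^2.
\]
As $\delta\le p^{j_0+2}$ and $p<1/C'$, this forces $\delta=0$. Both differences are then empty, so $\F=\gen{\J_0}$.
\end{proof}

\subsection{Tightness of the approximation theorem}\label{sec:tight}

\begin{example}[The base $1-1/\Delta$]
This extends an example of~\cite{KL} for $\Delta=2$. Let $H$ be the sunflower with $\Delta$ edges and a one-point kernel. Fix $j$ and a large $k$, and let $n\to\infty$. Take disjoint pairs $B_1,\dots,B_\Delta$, and split the other points into nearly equal parts $N_1,\dots,N_\Delta$. Let $\F_u$ consist of the sets $B_u\cup S$, where $S$ is a $(k-2)$-subset of $\bigcup_{v\ne u}N_v$.

Two members of the same $\F_u$ share at least two points, while $\Delta$ members from different $\F_u$ have no common point. So $\F=\bigcup_u\F_u$ is $H^+$-free.

Let $\gen\J$ be an $H^+$-free junta on a set $J$ of at most $j$ points. For $k>j+D$ and large $n$, any partial copy in $\J$ would extend to a copy of $H^+$, so $\J$ is strongly free. By (F3), $|\gen\J|\le(j^2+o(1))\binom n{k-2}$. The disjoint sets $B_u\cap J$ form a partial copy, so one of them is not in $\J$. The junta misses almost all of the corresponding $\F_u$, and therefore
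\[
|\F\setminus\gen\J|\ge(j^{-2}-o(1))\,(1-1/\Delta)^{k-2}\,|\gen\J|.
\]
Thus the base cannot be replaced by any number smaller than $1-1/\Delta$.
\end{example}

\begin{example}[The bound $1/h$]
Let $H$ be arbitrary and let $n=hk$. Put
\[
\F=\{A:|A\cap[M]|>M/h+D\}.
\]
The edges of a copy of $H^+$ satisfy $\sum_u|A_u\cap[M]|\le M+(h-1)D$, so $\F$ is $H^+$-free. Given $j$, take $M$ large and then $n$ large. By the central limit theorem, every slice of $\F$ on at most $j$ coordinates has measure at least $2/5$.

A union bound over the edges of a random copy of $H^+$ shows that any $H^+$-free family has measure at most $1-1/h$. Hence every $H^+$-free $j$-junta $\G$ satisfies
\[
\mu(\F\setminus\G)\ge\frac2{5h}>\Big(\frac kn\Big)^3.
\]
So the conclusion of Theorem~\ref{thm:approx} fails at $k=n/h$, already for $r=3$.
\end{example}

\end{document}
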